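\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\foc}{\operatorname{foc}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\gv}{\nabla^{\mathrm v}}
\newcommand{\gh}{\nabla^{\mathrm h}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniqueness of uniform embeddings of graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

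\begin{document}

\begin{abstract}
Let points be drawn from a distribution on a Riemannian manifold, and let each pair be linked with a probability that decreases with distance. We ask whether the resulting random graph determines the manifold, the distribution and the link function, when all three are unknown. In dimension one it need not. We prove that on every closed manifold of dimension at least two it determines all three up to scale, provided the link function is not constant on distances below $1/18$ of the convexity radius. The link function may have a single step, and no curvature bound is assumed. Up to the full convexity radius, at most finitely many positions of the step are exceptional. A version for non-compact manifolds holds under a curvature bound. The proof shows that the balls of one radius determine a Riemannian metric, which also gives a Beckman--Quarles theorem for bijections of Riemannian manifolds.
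\end{abstract}

\maketitle

\section{Introduction}

Many models for social and biological networks give each vertex a hidden position in a metric space, and make nearby vertices more likely to be linked. A dense cluster in such a network has several possible explanations. Many vertices may lie in a small region, links may reach further in that region, or the space itself may have a special shape there. To interpret the model, one has to know whether the graph can tell these explanations apart.

We study this question for $w$-random graphs. A \emph{graphon} is a symmetric measurable function $w:[0,1]^2\to[0,1]$. To form $G(n,w)$, choose $a_1,\dots,a_n$ independently and uniformly from $[0,1]$, and join $i$ and $j$ independently with probability $w(a_i,a_j)$. Following the work on linear embeddings in \cite{CGHJK}, Chuangpishit, Ghandehari and Janssen \cite{CGJ} asked when $w$ can be written as a decreasing function of the distance between points on a line. They called such a representation a uniform linear embedding, and gave conditions for its existence when $w$ has finite range. The matrix version is treated in \cite{JZ}, and ordering and testing on the line in \cite{JLS}. We allow the space to have any dimension and any shape.

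\begin{definition}\label{def:model}
A \emph{spatial model} is a triple $(M,\mu,f)$, where
\begin{enumerate}
\item $M$ is a complete connected smooth Riemannian manifold of positive dimension and without boundary, with metric $g$ and distance $d$;
\item $\mu$ is an absolutely continuous probability measure on $M$ with full support;
\item the \emph{link function} $f:[0,\infty)\to[0,1]$ is non-increasing.
\end{enumerate}
The model is a \emph{uniform embedding} of $w$ if there is a measurable $\theta:[0,1]\to M$ with distribution $\mu$ such that $w(a,b)=f(d(\theta(a),\theta(b)))$ almost everywhere.
\end{definition}

On the line, the explanations above cannot always be separated. Every well-separated two-valued diagonally increasing graphon has a uniform linear embedding \cite{CGJ}, and the construction of this embedding starts from an arbitrary increasing function on an interval. Thus the density of the vertices can be changed in infinitely many ways without changing the random graph. The question of this paper is whether such freedom exists in higher dimensions. We show that, under a mild condition on the range of the links, it does not. A graphon then has only one uniform embedding, among all manifolds, all distributions and all link functions.

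The earlier reconstruction results that we know of use more information. In \cite{AD,DDHM} the space is known in advance. In \cite{HSJ} the link radius tends to zero, so that the graph sees the infinitesimal geometry. Huang, Jiradilok and Mossel \cite{HJM1,HJM2} reconstruct unknown spaces from a link function that varies with the distance at small scales. In the same spirit, Le Gouic \cite{LG} shows that the order of all distances determines a geodesic space up to scale. None of this applies to the standard random geometric graph, in which two points are linked when their distance is less than a fixed $r$. Its graphon records only the balls of radius $r$, and it cannot compare two distances that are both less than $r$.

This case leads to a known problem in geometry. Beckman and Quarles \cite{BQ} proved that a self-map of $\R^m$, $m\ge2$, which preserves one distance is an isometry. Berestovskii \cite{Ber} and Andreev \cite{And} proved versions for bijections of simply connected spaces of non-positive curvature. Mainkar and Schmidt \cite{MS} conjectured that the statement holds in every complete Riemannian manifold of dimension at least two, for every distance below the convexity radius. Their results assume more, for instance two preserved distances with irrational ratio, or a two-point homogeneous space. We obtain the conclusion for bijections of an arbitrary closed manifold that preserve one distance in both directions, with a universal constant factor lost in the range of distances.

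\section{Notation and main result}

We write $B(x,r)$ and $S(x,r)$ for the open ball and the sphere of radius $r$ about $x$. Objects that belong to a second model carry a prime, and dots denote derivatives. Rescaling a model does not change its graphon, so uniqueness is meant in the following sense.

\begin{definition}
Models $(M,\mu,f)$ and $(M',\mu',f')$ are \emph{similar} if there are a bijection $\sigma:M\to M'$ and a number $\lambda>0$ such that $d'(\sigma x,\sigma y)=\lambda d(x,y)$ for all $x,y$, the map $\sigma$ carries $\mu$ to $\mu'$, and $f'(\lambda s)=f(s)$ for all but countably many $s\in(0,\operatorname{diam}M)$.
\end{definition}

We say that $f$ \emph{drops at} $r>0$ if $f(s)>f(t)$ whenever $s<r<t$. If $f$ is not constant on an open interval, then it drops at some point of that interval.

Let $\inj(M)$ and $\conj(M)$ be the injectivity radius and the conjugate radius, so that $\inj(M)\le\conj(M)$. The focal radius $\foc(M)$ is the supremum of the numbers $s$ with the following property: along every unit speed geodesic, every non-zero normal Jacobi field $Y$ with $Y(0)=0$ satisfies $\frac{d}{dt}|Y(t)|>0$ on $(0,s)$. Put
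\[
\conv(M)=\min\{\foc(M),\tfrac12\inj(M)\}.
\]
If $M$ is closed (compact and without boundary), this number is positive and equals the usual convexity radius \cite{Dib}.

\begin{theorem}[Uniqueness of uniform embeddings]\label{thm:main}
Let $M$ be a closed connected Riemannian manifold of dimension at least two. There is a finite set
\[
E(M)\subseteq\big[\tfrac1{18}\conv(M),\,\conv(M)\big],
\]
which is empty if $M$ has no conjugate points, with the following property. If $(M,\mu,f)$ is a uniform embedding of $w$, and $f$ drops at some point of $(0,\conv(M)]\setminus E(M)$, then every uniform embedding of $w$ is similar to $(M,\mu,f)$.
\end{theorem}

In particular, the conclusion holds whenever $f$ is not constant on $(0,\conv(M)/18)$. Nothing is assumed about the competing embedding beyond Definition \ref{def:model}. Its dimension, topology, curvature and link function are all arbitrary.

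For non-compact spaces we need a curvature bound on both models. Given constants $\eps_m>0$, call a model of dimension $m\ge2$ \emph{short-range} if $f$ is non-constant on $(0,r_0)$ for some $r_0$ with $2r_0\le\inj(M)$ and $r_0^2|\sec_M|\le\eps_m^2$. Here $\sec_M$ is the sectional curvature. For example, a model on $\R^m$ is short-range whenever $f$ is non-constant on $(0,\infty)$.

\begin{theorem}\label{thm:open}
The constants $\eps_m$ can be chosen so that any two short-range uniform embeddings of the same graphon are similar.
\end{theorem}

In both theorems the positions of the vertices are determined too: the proof gives $\theta'=\sigma\circ\theta$ almost everywhere. Moreover, different models can be told apart from one large graph.

\begin{corollary}\label{cor:test}
Let $w$ have a uniform embedding as in Theorem \ref{thm:main}, and let $w'$ have a uniform embedding that is not similar to it. Then the density of a single fixed subgraph distinguishes $G(n,w)$ from $G(n,w')$, with error probability exponentially small in $n$.
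\end{corollary}

\begin{corollary}\label{cor:BQ}
Let $M$ be a complete connected Riemannian manifold of dimension $m\ge2$. Suppose that either $M$ is closed and $0<r<\conv(M)/18$, or $0<3r\le\inj(M)$ and $r^2|\sec_M|\le\eps_m^2$. If a bijection $\sigma:M\to M$ satisfies
\[
d(x,y)=r\iff d(\sigma x,\sigma y)=r,
\]
then $\sigma$ is an isometry.
\end{corollary}

Let us outline the proof. In Section \ref{sec:necessary} we show that two embeddings of $w$ differ by a diffeomorphism which preserves the spheres of one radius $r$. The second metric then defines a function $q$ on the unit tangent bundle of the first. This function is quadratic on each fibre, and has period $r$ along each geodesic. Section \ref{sec:periodic} contains the main step. We prove that a function which oscillates quickly along geodesics must also oscillate quickly along fibres, which a polynomial of low degree cannot do. Hence $q$ is constant along geodesics. In Section \ref{sec:proof} we deduce that $q=1$, and we show by examples that the result fails in dimension one and for Finsler metrics.

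We do not know whether the exceptional set is really needed in Theorem \ref{thm:main}. Corollary \ref{cor:BQ} is not the full conjecture of \cite{MS}, which concerns arbitrary maps and all $r<\conv(M)$.

\section{Necessary properties of a uniform embedding}\label{sec:necessary}

In this section we compare two uniform embeddings $(M,\mu,f)$ and $(M',\mu',f')$ of the same graphon $w$, with maps $\theta$ and $\theta'$. Suppose that $m=\dim M\ge2$ and that $f$ drops at $r$, where $2r\le\inj(M)$.

Put $U=\bigcup_{s<r}[f(s),1]$. Then $f(s)\in U$ for $s<r$, and $f(s)\notin U$ for $s>r$. Let $r'=\sup\{s:f'(s)\in U\}$. Spheres have volume zero, since a distance function has gradient of length one almost everywhere. Therefore, for almost all $(a,b)$,
\begin{equation}\label{eq:level}
d(\theta a,\theta b)<r\iff w(a,b)\in U\iff d'(\theta'a,\theta'b)<r'.
\end{equation}
This event has probability strictly between $0$ and $1$, so $0<r'<\infty$. After rescaling $M'$ we may assume that $r'=r$.

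\subsection{The topology is determined}

\begin{proposition}\label{prop:homeo}
There is a homeomorphism $\sigma:M\to M'$ with $\theta'=\sigma\circ\theta$ almost everywhere, which maps $B(x,r)$ onto $B'(\sigma x,r)$ and $S(x,r)$ onto $S'(\sigma x,r)$ for every $x$. Moreover, $\inj(M')\ge2r$.
\end{proposition}

\begin{proof}
Define $\iota:M\to L^1[0,1]$ by $\iota(x)=1_{B(x,r)}\circ\theta$, and define $\iota'$ likewise. These maps are continuous and nowhere zero, and they tend to zero at infinity. So $\iota(M)\cup\{0\}$ and $\iota'(M')\cup\{0\}$ are compact. By \eqref{eq:level} and Fubini's theorem, $\iota(\theta a)=\iota'(\theta'a)$ for almost every $a$. Since both measures have full support, it follows that $\iota(M)=\iota'(M')$. This set does not contain the constant function $1$, because $r<\inj(M)$.

We claim that $\iota'$ is injective. Suppose that $\iota'(x_1)=\iota'(x_2)$. The balls $B'(x_1,r)$ and $B'(x_2,r)$ differ by a null set, so they have the same closure $K$, and $K\ne M'$. Choose $z\notin K$ and a point $y\in K$ nearest to $z$. Then $d'(z,x_j)=d'(z,y)+r$ for $j=1,2$. Fix a minimizing geodesic from $z$ to $y$. Followed by a minimizing geodesic from $y$ to $x_j$, it is a shortest path, and hence a geodesic. The two geodesics so obtained have the same initial segment and the same length, so $x_1=x_2$. The same argument applies to $\iota$.

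By passing to one-point compactifications we see that $\iota$ and $\iota'$ are homeomorphisms onto their common image. Put $\sigma=\iota'^{-1}\circ\iota$. Then $\theta'=\sigma\circ\theta$ almost everywhere, and $\dim M'=m$. We identify $M'$ with $M$ through $\sigma$.

For every $x$, the open sets $B(x,r)$ and $B'(x,r)$ differ by a null set, so their closures agree. Thus $d\le r$ if and only if $d'\le r$. Also, $B(x,r)$ is the interior of its closure, so $d'<r$ implies $d<r$. Taking midpoints, we see that $d'<2r$ implies $d<2r$.

Let $\gamma$ be a unit speed geodesic of $M$ starting at $x$, and put $y=\gamma(r)$, $z=\gamma(2r)$. Since $d(x,z)=2r$, we have $d'(x,z)\ge2r$. On the other hand, $d'(x,y)\le r$ and $d'(y,z)\le r$. So $y$ is the midpoint of a minimizing geodesic of $M'$ of length $2r$. In particular $y$ is not a cut point of $x$ in $M'$, and the initial direction of this geodesic depends continuously and injectively on $y\in S(x,r)$. By invariance of domain, a continuous injection between spheres of dimension $m-1\ge1$ is onto. Hence every geodesic of $M'$ from $x$ minimizes up to length $2r$, and $S'(x,r)=S(x,r)$. The closed balls agree, so the open balls agree as well.
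\end{proof}

From now on the measures and the link functions play no role. We record what has been obtained.

\begin{assumption}\label{ass:same}
$M$ and $M'$ are complete connected Riemannian manifolds of dimension $m\ge2$ on the same topological space. Both have injectivity radius at least $2r$, and $B(x,r)=B'(x,r)$ and $S(x,r)=S'(x,r)$ for every $x$.
\end{assumption}

\subsection{The smooth structure is determined}

We reduce this step to a functional equation for monotone functions of one variable. The regularity argument for this equation is of a classical type; compare the rigidity of webs in \cite{DJ} and the methods of \cite{Jar}.

\begin{proposition}\label{prop:smooth}
Under Assumption \ref{ass:same}, the identity map $M\to M'$ is a diffeomorphism.
\end{proposition}

\begin{proof}
Fix a point $p$. To $y\in S(p,r)$ associate the differential of $d(y,\cdot)$ at $p$. This is a homeomorphism from $S(p,r)$ onto the unit cosphere at $p$, and the same is true for $d'$. Call a list of at least $m$ points of $S(p,r)$ \emph{independent at $p$} if any $m$ of the associated covectors are linearly independent, both in $M$ and in $M'$. This condition is open and dense, also when the first point of the list is prescribed.

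Choose $y_0,\dots,y_m$ independent at $p$. For each $i$, choose $z_2,\dots,z_m$ so that $p,z_2,\dots,z_m$ are independent at $y_i$. Near $y_i$, the set $\bigcap_jS(z_j,r)$ is a smooth arc transverse to $S(p,r)$, in both manifolds. Let $c_i$ and $c_i'$ be regular parametrizations of this arc in $M$ and $M'$, with $c_i(0)=c_i'(0)=y_i$. Then $c_i=c_i'\circ\eta_i$ for a continuous strictly monotone function $\eta_i$.

For $x$ near $p$, the equation $d(x,c_i(s))=r$ has a unique small solution $s=\tau_i(x)$. The function $\tau_i$ is smooth on $M$, and its differential at $p$ is a non-zero multiple of the covector associated to $y_i$. Define $\tau_i'$ likewise on $M'$. Since the spheres agree,
\[
\tau_i'=\eta_i\circ\tau_i\qquad(0\le i\le m).
\]
On a small open neighbourhood $O$ of $p$, any $m$ of the $\tau_i$ are coordinates for $M$, and any $m$ of the $\tau_i'$ are coordinates for $M'$. We will show that each $\eta_i$ is smooth on $\tau_i(O)$.

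Fix a point of $O$ and three distinct indices, which we call $0,1,2$. This is possible because $m\ge2$. Keep the other $m-2$ functions constant, and use $s=\tau_1$ and $t=\tau_2$ as variables. Near the chosen point we obtain
\begin{equation}\label{eq:web}
\eta_0(G(s,t))=G'(\eta_1(s),\eta_2(t)),
\end{equation}
where $G$ and $G'$ are smooth functions whose first partial derivatives do not vanish. A monotone function is differentiable almost everywhere. So for each $s$ there is a nearby choice of $t$ such that $\eta_0$ is differentiable at $G(s,t)$. Solving \eqref{eq:web} for $\eta_1(s)$ shows that $\eta_1$ is differentiable at $s$. By symmetry, every $\eta_i$ is differentiable on all of $\tau_i(O)$. Its derivative is locally integrable, by monotonicity. Differentiating \eqref{eq:web} in $s$ gives
\[
\dot\eta_1(s)=\frac{\partial_1G(s,t)}{\partial_1G'(\eta_1(s),\eta_2(t))}\;\dot\eta_0(G(s,t)).
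\]

Suppose that all the $\eta_i$ are of class $C^k$, where $k\ge0$. Integrate the last equation against a smooth bump function of $t$ with integral one, and substitute $u=G(s,t)$. This yields
\[
\dot\eta_1(s)=\int b(s,u)\,\dot\eta_0(u)\,du,
\]
where $b$ is of class $C^k$, with compact support in $u$ locally uniformly in $s$. Hence $\dot\eta_1$ is of class $C^k$. The point of $O$ and the indices were arbitrary, so all the $\eta_i$ are of class $C^{k+1}$. By induction they are smooth. Thus the identity map is smooth near $p$, and by symmetry so is its inverse.
\end{proof}

\subsection{A periodic quadratic form}

We may now regard $g$ and $g'$ as two metrics on $M$. Let $SM$ be the unit tangent bundle of $g$. Let $\gamma_v$ be the $g$-geodesic with initial velocity $v$, let $\varphi_t$ be the geodesic flow on $SM$, and let $X$ be its generator. Write $v^\flat=g(v,\cdot)$, and define
\[
q(v)=|v^\flat|_{g'}^2\qquad(v\in SM).
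\]
On each fibre, $q$ is the restriction of a positive definite quadratic form. We have $g=g'$ if and only if $q=1$.

\begin{lemma}\label{lem:periodic}
Under Assumption \ref{ass:same}, $q\circ\varphi_r=q$.
\end{lemma}

\begin{proof}
The functions $d$ and $d'$ are smooth near the hypersurface $\{d=r\}=\{d'=r\}$ of $M\times M$. Their differentials are non-zero and proportional along it. At $(\gamma_v(0),\gamma_v(r))$, the differential of $d$ is $(-v^\flat,(\varphi_rv)^\flat)$. Both components of the differential of $d'$ have $g'$-norm one. So $v^\flat$ and $(\varphi_rv)^\flat$ have the same $g'$-norm.
\end{proof}

\section{Properties of periodic functions}\label{sec:periodic}

Throughout this section, $M$ is complete and has dimension $m\ge2$. Integrals over $SM$ are taken with respect to the Liouville measure, which is invariant under $\varphi_t$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\langle\cdot,\cdot\rangle$ for the pointwise inner product. Inner products are Hermitian, and linear in the first argument.

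The gradient of a smooth function $u$ on $SM$ has three components: $Xu$, the horizontal gradient $\gh u$, and the vertical gradient $\gv u$. The last two take values in $v^\perp$, complexified if necessary, and $\gv u$ is the gradient along the fibre. Let $X$ act on such vector fields by covariant differentiation along geodesics, and put $RZ=R(Z,v)v$, where $R$ is the curvature tensor. We use the standard commutator formulas \cite[Section 2]{PSU}:
\begin{gather}
[X,\gv]=-\gh,\qquad[X,\gh]=R\gv,\label{eq:comm}\\
(m-1)(Xu,z)=(\gh u,\gv z)-(\gv u,\gh z).\label{eq:bracket}
\end{gather}
Here $z$ is any compactly supported smooth function, or by approximation any compactly supported Lipschitz function.

We say that $u$ has \emph{degree at most three} if its restriction to each fibre is given by a polynomial of degree at most three. The Laplacian of the sphere $S^{m-1}$ has eigenvalue $\ell(\ell+m-2)$ on harmonics of degree $\ell$. So for such $u$, and on each fibre,
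\begin{equation}\label{eq:degree}
\int_{S_xM}|\gv u|^2\le3(m+1)\int_{S_xM}|u|^2.
\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $u$ be smooth and $v\in SM$. Then $J(t)=\gv(u\circ\varphi_{-t})(\varphi_tv)$ is a normal Jacobi field along $\gamma_v$, and $\dot J(t)=-\gh(u\circ\varphi_{-t})(\varphi_tv)$.
\end{lemma}

\begin{proof}
Put $u_t=u\circ\varphi_{-t}$, so that $\partial_tu_t=-Xu_t$. By \eqref{eq:comm}, at the point $\varphi_tv$ we have $\dot J=[X,\gv]u_t=-\gh u_t$ and $\ddot J=-[X,\gh]u_t=-RJ$.
\end{proof}

\subsection{Eigenfunctions of the geodesic flow}

The next lemma says that an eigenfunction of high frequency has a large vertical gradient. Averaging the index form over $SM$ is a classical device, used for instance in \cite{Gre}. We apply it to a complex Jacobi field produced by the eigenfunction.

\begin{lemma}\label{lem:eigen}
Let $u$ be smooth with $Xu=i\omega u$, where $\omega\in\R$, and let $L\le\conj(M)$ be positive and finite. Then $W=\Im\langle\gh u,\gv u\rangle$ satisfies
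\begin{equation}\label{eq:W}
|W(v)|\le\frac{\pi}{L^2}\int_0^L|\gv u(\varphi_tv)|^2\,dt.
\end{equation}
If $M$ is closed, then
\begin{equation}\label{eq:eigen}
(m-1)|\omega|\,\|u\|^2\le\frac{2\pi}{L}\|\gv u\|^2\qquad\text{and}\qquad\|\gh u\|^2=(R\gv u,\gv u).
\end{equation}
\end{lemma}

\begin{proof}
We have $u\circ\varphi_{-t}=e^{-i\omega t}u$. So the field of Lemma \ref{lem:jacobi} is $J(t)=e^{-i\omega t}\gv u(\varphi_tv)$, and $\dot J(t)=-e^{-i\omega t}\gh u(\varphi_tv)$. The Jacobi equation gives
\begin{equation}\label{eq:JJ}
\frac{d}{dt}\langle J,\dot J\rangle=|\dot J|^2-\langle RJ,J\rangle.
\end{equation}
The right side is real. Hence $\Im\langle J,\dot J\rangle$ is constant, and its value is $W(v)$.

Let $\beta$ be a smooth complex function with $\beta(0)=\beta(L)=0$, and put $Z=\beta J$. As $L\le\conj(M)$, the index form is non-negative on the real and imaginary parts of $Z$. Using \eqref{eq:JJ} and integrating by parts, we obtain
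\[
0\le\int_0^L\big(|\dot Z|^2-\langle RZ,Z\rangle\big)\,dt=\int_0^L|\dot\beta|^2|J|^2\,dt-2W(v)\int_0^L\Im(\dot\beta\bar\beta)\,dt.
\]
Take $\beta(t)=e^{\pm i\pi t/L}\sin(\pi t/L)$. Then $|\dot\beta|=\pi/L$, and the last integral equals $\pm\pi/2$. This proves \eqref{eq:W}.

Now let $M$ be closed. Formula \eqref{eq:bracket} with $z=u$ gives $(m-1)\omega\|u\|^2=2\int W$. Integrating \eqref{eq:W} over $SM$ then gives the inequality in \eqref{eq:eigen}. Finally, $\langle J,\dot J\rangle(t)=-\langle\gv u,\gh u\rangle(\varphi_tv)$, and the integral of this over $SM$ does not depend on $t$. So the equality in \eqref{eq:eigen} follows by integrating \eqref{eq:JJ}.
\end{proof}

\subsection{Fourier components}

Let $P$ be a smooth function with $P\circ\varphi_r=P$. For $k\in\Z$ put $\omega_k=2\pi k/r$ and
\[
P_k=\frac1r\int_0^re^{i\omega_kt}\,P\circ\varphi_{-t}\,dt.
\]
Then $P_k$ is smooth, $XP_k=i\omega_kP_k$, and
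\begin{equation}\label{eq:parseval}
\sum_k|P_k(v)|^2=\frac1r\int_0^r|P(\varphi_tv)|^2\,dt.
\end{equation}
If $P$ is polynomial on the fibres, the $P_k$ need not be. Convexity nevertheless controls their vertical gradients.

\begin{lemma}\label{lem:modes}
If $r\le\conv(M)$ and $P\circ\varphi_r=P$, then
\[
\sum_k|\gv P_k(v)|^2\le\frac2r\int_{-r}^r|\gv P(\varphi_tv)|^2\,dt.
\]
\end{lemma}

\begin{proof}
Let $J$ be a normal Jacobi field on $[0,r]$. Since $r<\conj(M)$, it is the sum of a Jacobi field that vanishes at $0$ and one that vanishes at $r$. Since $r\le\foc(M)$, the length of each summand is monotone. Therefore
\begin{equation}\label{eq:convex}
|J(t)|\le|J(0)|+|J(r)|\qquad(0\le t\le r).
\end{equation}
Apply this to the field of Lemma \ref{lem:jacobi} for the function $P$ and the vector $\varphi_{-t}v$. Since $P\circ\varphi_{-r}=P$, we get
\[
|\gv(P\circ\varphi_{-t})(v)|\le|\gv P(\varphi_{-t}v)|+|\gv P(\varphi_{r-t}v)|.
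\]
The vectors $\gv P_k(v)$ are the Fourier coefficients of $t\mapsto\gv(P\circ\varphi_{-t})(v)$. The lemma follows from Parseval's identity.
\end{proof}

\begin{proposition}\label{prop:killing}
Let $M$ be closed. There is a finite set $E(M)\subseteq[\conv(M)/18,\conv(M)]$, empty if $M$ has no conjugate points, with the following property. Let $r\in(0,\conv(M)]\setminus E(M)$, and let $q$ be a smooth field of quadratic forms with $q\circ\varphi_r=q$ on $SM$. Then $Xq=0$.
\end{proposition}

\begin{proof}
Call a real number $\omega\ne0$ \emph{special} if there is a smooth $u\ne0$ with
\[
Xu=i\omega u\qquad\text{and}\qquad\|\gv u\|^2\le12(m+1)\|u\|^2.
\]
By \eqref{eq:eigen}, a special number satisfies
\begin{equation}\label{eq:special}
|\omega|\le\frac{24\pi(m+1)}{(m-1)L}\le\frac{72\pi}{L}\qquad\text{for every finite }L\le\conj(M).
\end{equation}
In particular, there are no special numbers if $\conj(M)=\infty$.

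Normalize the functions $u$ so that $\|u\|=1$. By \eqref{eq:eigen} and \eqref{eq:special}, they form a bounded set in the Sobolev space $H^1(SM)$. Functions that belong to different values of $\omega$ are orthogonal, because $X$ is skew-symmetric. The inclusion of $H^1(SM)$ in $L^2(SM)$ is compact, so there are only finitely many special numbers. Define
\[
E(M)=\{r\in(0,\conv(M)]:\ \omega r\in2\pi\Z\text{ for some special }\omega\}.
\]
This set is finite. Taking $L=2\conv(M)$ in \eqref{eq:special} shows that its elements are at least $\conv(M)/18$.

Now let $r\le\conv(M)$ and $q\circ\varphi_r=q$, and suppose that $P=Xq$ is not zero. The function $P$ is given by the covariant derivative of the tensor $q$, so it has degree at most three. Also $P\circ\varphi_r=P$, and $P_0=0$ because $P$ is the derivative of a periodic function. By Lemma \ref{lem:modes}, \eqref{eq:degree} and \eqref{eq:parseval},
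\[
\sum_{k\ne0}\|\gv P_k\|^2\le4\|\gv P\|^2\le12(m+1)\|P\|^2=12(m+1)\sum_{k\ne0}\|P_k\|^2.
\]
Hence $\omega_k$ is special for some $k\ne0$, and $r\in E(M)$.
\end{proof}

\begin{remark}
Some exceptional radii must be allowed in Proposition \ref{prop:killing}. On the unit sphere in $\R^3$, fix a vector $e\ne0$. The form $\langle e,x\rangle^2\langle e,v\rangle^2$ has period $\pi/2=\conv(S^2)$ along geodesics, but $X$ does not annihilate it.
\end{remark}

\section{Uniqueness; proofs of the main results}\label{sec:proof}

We return to Assumption \ref{ass:same}, and put $F=\sqrt q$. The unit speed geodesics of $g'$ are the projections of the orbits of the Hamiltonian $H'(\xi)=|\xi|_{g'}$. Identify vectors with covectors by means of $g$. Then $H'$ is the extension of $F$ that is homogeneous of degree one. If $Xq=0$, then $H'$ Poisson commutes with $H(\xi)=|\xi|_g$, so its flow preserves $SM$. On $SM$, Hamilton's equations read
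\begin{equation}\label{eq:hamilton}
\dot x=Fv+\gv F,\qquad\frac{Dv}{ds}=-\gh F,
\end{equation}
and $F$ is constant along each solution.

\subsection{Closed manifolds}

\begin{proposition}\label{prop:closed}
Under Assumption \ref{ass:same}, suppose that $M$ is closed and that $r\in(0,\conv(M)]\setminus E(M)$. Then $g=g'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:periodic} and Proposition \ref{prop:killing}, $Xq=0$. Let $F$ attain its maximum or its minimum at $v$, with value $c$. The solution of \eqref{eq:hamilton} through $v$ consists of extreme points of $F$, so the gradient of $F$ vanishes along it. Thus $x(s)=\gamma_v(cs)$ is a unit speed geodesic of $g'$.

If $c>1$, choose $s<r$ with $r<cs\le2r$. Then $d(x(0),x(s))=cs>r$ and $d'(x(0),x(s))<r$. If $c<1$, then $d(x(0),x(r))<r$ and $d'(x(0),x(r))=r$. Both cases contradict the equality of the balls. So $F=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
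Let $(M',\mu',f')$ be another uniform embedding of $w$, rescaled as in Section \ref{sec:necessary}. By Propositions \ref{prop:homeo}, \ref{prop:smooth} and \ref{prop:closed}, there is an isometry $\sigma:M\to M'$ with $\theta'=\sigma\circ\theta$ almost everywhere. It carries $\mu$ to $\mu'$, and $f(d(x,y))=f'(d(x,y))$ for $\mu\times\mu$-almost all pairs. The distance $d(x,y)$ falls in each open subinterval of $(0,\operatorname{diam}M)$ with positive probability. So $f$ and $f'$ agree at every point of this interval where both are continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Suppose that $w$ and $w'$ have the same homomorphism densities. Then there are measure preserving maps of $[0,1]$ under which they pull back to the same graphon, up to a null set \cite{BCL}, \cite[Chapter 13]{Lov}. Both models are uniform embeddings of this graphon, which contradicts Theorem \ref{thm:main}. So some homomorphism density differs. The density of a fixed graph in $G(n,w)$ deviates from its limit by a fixed amount only with probability exponentially small in $n$ \cite[Chapter 10]{Lov}.
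\end{proof}

\subsection{Complete manifolds of bounded curvature}

\begin{proposition}\label{prop:open}
For each $m\ge2$ there is $\eps_m>0$ with the following property. Under Assumption \ref{ass:same}, if $r^2|\sec|\le\eps_m^2$ for both metrics, then $g=g'$.
\end{proposition}

\begin{proof}
Rescale so that $r=1$, and write $\eps=\eps_m$, which we take to be small. Constants $C$ depend only on $m$. By the comparison theorems, $\conv(M)\ge1$ and $\conj(M)\ge1/\eps$, and the volumes of balls of radius $1$ or $2$ lie between $1/C$ and $C$. The Jacobi equation and \eqref{eq:convex} give $|\dot J(0)|\le C(|J(0)|+|J(1)|)$ for normal Jacobi fields. So by Lemma \ref{lem:jacobi},
\begin{equation}\label{eq:horizontal}
|\gh u(v)|\le C\big(|\gv u(v)|+|\gv u(\varphi_1v)|\big)\qquad\text{whenever }u\circ\varphi_1=u.
\end{equation}

\smallskip\noindent\textbf{Step 1: $q\le4$.}
Fix $v\in S_xM$, and let $\rho_\pm$ and $\rho'_\pm$ be the distance functions from $\gamma_v(\pm1)$ in the two metrics. Since the balls agree, $\rho_\pm'-1=\Phi_\pm(\rho_\pm-1)$ near $x$, with $\Phi_\pm$ smooth and positive. The differential of $\rho'_\pm$ has $g'$-norm one, so $\Phi_\pm(x)=1/F(v)$. Both $\rho_++\rho_-$ and $\rho'_++\rho'_-$ have a critical point at $x$, so their Hessians there do not depend on a connection. For $z\in\ker v^\flat$ we get
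\[
\operatorname{Hess}(\rho_+'+\rho_-')(z,z)=F(v)^{-1}\operatorname{Hess}(\rho_++\rho_-)(z,z).
\]
By Hessian comparison, the two Hessians are $(2+O(\eps^2))|z|_{g'}^2$ and $(2+O(\eps^2))|z|_g^2$. Hence $|z|_{g'}^2\ge|z|_g^2/(2F(v))$.

Choose a $g$-orthonormal basis $e_1,\dots,e_m$ that diagonalizes $g'$, with eigenvalues $a_1\le\dots\le a_m$. Taking $v=e_2$ and $z=e_1$ gives $a_1\ge\sqrt{a_2}/2\ge\sqrt{a_1}/2$. So $a_1\ge1/4$, and $q\le4$.

\smallskip\noindent\textbf{Step 2: a bound on $P=Xq$.}
By Step 1 and \eqref{eq:horizontal}, $|\gv q|\le C$ and $|\gh q|\le C$. Let $\psi$ be a smooth cutoff function on $M$ that is supported in $B(x,2)$, equals $1$ on $B(x,1)$, and has $|\nabla\psi|\le2$. Put $u=\psi q$. Taking $z=Xu$ in \eqref{eq:bracket} and using \eqref{eq:comm} gives the Pestov identity in the form
\[
(m-1)\|Xu\|^2=2(\gh u,\gv Xu)-\|\gh u\|^2+(R\gv u,\gv u).
\]
Since $Xu$ has degree at most three, \eqref{eq:degree} shows that the right side is at most $C\|Xu\|+C$. Thus the integral of $P^2$ over the fibres above any unit ball is at most $C$.

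Fix $x_0$, put $\chi=\exp(-m\eps\,d(x_0,\cdot))$, and let $\|\cdot\|_\chi$ be the $L^2$ norm on $SM$ with weight $\chi$. By Bishop's inequality, the volume of $B(x_0,t)$ is $O(e^{(m-1)\eps t})$. Therefore $\|P\|_\chi<\infty$.

\smallskip\noindent\textbf{Step 3: $P=0$.}
For $|t|\le1/\eps$, the flow $\varphi_t$ changes $\chi$ by a factor of at most $e^m$. So \eqref{eq:parseval}, Lemma \ref{lem:modes} and \eqref{eq:degree} give
\[
\sum_k\|\gv P_k\|_\chi^2\le C\|P\|_\chi^2\le C^2\sum_k\|P_k\|_\chi^2<\infty.
\]
Apply \eqref{eq:bracket} with $u=P_k$ and $z=\chi\psi_jP_k$, where $\psi_j$ are cutoff functions on $M$ that increase to $1$ and satisfy $|\nabla\psi_j|\le1/j$. Let $j\to\infty$, and use $|\nabla\chi|\le m\eps\chi$ and \eqref{eq:W} with $L=1/\eps$. We obtain
\begin{align*}
(m-1)|\omega_k|\,\|P_k\|_\chi^2&\le2\int\chi|W|+m\eps\|P_k\|_\chi\|\gv P_k\|_\chi\\
&\le C\eps\big(\|\gv P_k\|_\chi^2+\|P_k\|_\chi^2\big).
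\end{align*}
Recall that $P_0=0$, and that $|\omega_k|\ge2\pi$ for $k\ne0$. Summing over $k$ gives $\sum\|P_k\|_\chi^2\le C\eps\sum\|P_k\|_\chi^2$. For small $\eps$ this forces $P=0$.

\smallskip\noindent\textbf{Step 4: $q\le1$.}
Let $\Lambda=\sup q\le4$, and suppose that $\Lambda>1$. Write $q(v)=\langle Tv,v\rangle$, where $T$ is symmetric and $0<T\le\Lambda$. Then
\[
|\gv F|^2=\frac{|Tv-qv|^2}{q}=\frac{\langle T^2v,v\rangle-q^2}{q}\le\Lambda-q.
\]
By \eqref{eq:horizontal}, also $|\gh F|\le C\sqrt{\Lambda-q}$.

Start a solution of \eqref{eq:hamilton} at a vector $v$ with $q(v)=\Lambda-\delta^2$. Along it $q$ is constant, so its velocity is $FX+O(\delta)$ in the Sasaki metric on $SM$. The curvature is bounded, so the derivative of $\varphi_t$ is bounded for $|t|\le2$. Hence $x(s)$ is within $C\delta$ of $\gamma_v(F(v)s)$ for $0\le s\le1$. Fix $s<1$ with $s\sqrt\Lambda>1$. If $\delta$ is small enough, then $d(x(0),x(s))>1$, whereas $d'(x(0),x(s))\le s<1$. This is a contradiction.

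We have shown that $|\xi|_{g'}\le|\xi|_g$ for every covector $\xi$. The hypotheses are symmetric in $g$ and $g'$, so $g=g'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $r_0$ and $r_0'$ be as in the definition of short-range. Choose points $r<r_0$ and $s'<r_0'$ at which $f$ and $f'$ drop, and form the corresponding sets $U$ and $U'$ as in Section \ref{sec:necessary}. These sets are final segments of $[0,1]$, so by symmetry we may assume that $U\subseteq U'$. The radius $r'$ in \eqref{eq:level} then satisfies $r'\le s'$. By Proposition \ref{prop:homeo}, the dimensions agree and Assumption \ref{ass:same} holds after rescaling. Both metrics satisfy the curvature bound of Proposition \ref{prop:open}, so $\sigma$ is an isometry. We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BQ}]
In both cases $3r\le\inj(M)$. Suppose that $\delta=d(x,y)\le2r$. The sphere $S(x,r)$ contains points at distances $|r-\delta|$ and $r+\delta$ from $y$, namely those on a geodesic through $x$ and $y$. Moreover, this sphere is connected, and stays connected when one point is removed. It follows that $S(x,r)\cap S(y,r)$ has at least two points if $\delta<2r$. The intersection has exactly one point if $\delta=2r$, and it is empty for pairs at a greater distance. So $\sigma$ preserves the relations $d<2r$ and $d=2r$.

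For $\delta\le2r$, we have $\delta\ge r$ if and only if $S(x,r)$ meets $S(y,2r)$. Hence $\sigma$ and $\sigma^{-1}$ map open balls of radius $r$ to such balls. Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x$. The neighbourhoods $B(\gamma(r-t),r)\cap B(\gamma(t-r),r)$ shrink to $x$ as $t\downarrow0$, because $x$ is the only midpoint of $\gamma(-r)$ and $\gamma(r)$. So $\sigma$ is a homeomorphism. Assumption \ref{ass:same} now holds for $M$ and its pullback by $\sigma$. Apply Proposition \ref{prop:smooth}, followed by Proposition \ref{prop:closed} or \ref{prop:open}.
\end{proof}

\subsection{Uniqueness and its limits: examples}

We first return to the question of whether a varying link range can be traded for a varying density.

\subsubsection*{Example 1}
Let $g_0$ be a flat metric on a torus of dimension $m\ge2$, and let $g=e^{2h}g_0$ for a smooth function $h$. From the point of view of $g_0$, a model on $g$ has a link range that depends on the position. Suppose that this model satisfies the hypothesis of Theorem \ref{thm:main}. If its graphon has a uniform embedding in a flat torus, then $g$ is flat. The formula for the scalar curvature of $g$ and the maximum principle then show that $h$ is constant. So when $h$ is not constant, no choice of density and link function on a flat torus produces the same random graph.

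\smallskip
The last two examples show that the assumptions on the dimension and on the type of metric cannot be dropped, however small $r$ is.

\subsubsection*{Example 2}
On the circle $\R/\Z$, let $r=1/k$ with $k\ge3$, and let $f=1_{[0,r)}$. The map $\sigma(x)=x+\sin(2\pi kx)/(4\pi k)$ is an increasing diffeomorphism that commutes with translation by $r$. It therefore preserves the relation $d<r$. It carries the uniform distribution to a non-uniform one, and the two distributions give the same random graph.

\subsubsection*{Example 3}
Let $H$ be the norm on the cotangent bundle of the unit sphere $S^2$, and let $r=2\pi/k$ with $k>72$. Fix a non-zero $e\in\R^3$. The function
\[
K(x,v)=\Im\big(\langle e,x\rangle+i\langle e,v\rangle\big)^k
\]
is invariant under $\varphi_r$, is odd in $v$, and satisfies $XK\ne0$. Extend it homogeneously of degree one to the non-zero covectors, and let $\kappa_s$ be its Hamiltonian flow. This flow commutes with $\varphi_r$ and with $\xi\mapsto-\xi$.

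For small $s\ne0$, the function $H_s=H\circ\kappa_s$ defines a reversible Finsler metric different from $H$. Its geodesic flow is $\kappa_s^{-1}\varphi_t\kappa_s$, which equals $\varphi_r$ at time $r$. Its exponential maps are close to those of the round sphere, so they embed the tangent discs of radius $r$. The images are bounded by the round circles $S(x,r)$. Hence all these metrics have the same balls of radius $r$, and they generate the same random geometric graph. By Theorem \ref{thm:main}, and the identity $\theta'=\sigma\circ\theta$ in its proof, only the metric with $s=0$ is Riemannian. Thus uniqueness depends on the fact that a Riemannian metric is quadratic on each tangent space.

\end{document}
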